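\documentclass[12pt]{article}
\usepackage[titletoc,title]{appendix}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\prin}{\mathrm{prin}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title{Exact partition of the spectrum of elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
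Let $A$ be an elliptic self-adjoint pseudodifferential system on a closed manifold. Capoferri and Vassiliev used pseudodifferential projections to split its eigenvalues into series, one for each eigenvalue of the principal symbol, up to an undetermined shift in the enumeration and a rapidly decaying remainder. We identify the shift as an index and prove that, for every $A$, the projections can be chosen so that both shift and remainder vanish. We then show that the projections can be made to commute with $A$ exactly under a Diophantine condition, which is the optimal condition on the full symbol. In transversal one-parameter families it fails only on a set of Hausdorff dimension zero. We allow the principal symbol to have multiple eigenvalues, so the results cover linear elasticity in any dimension $d\ge2$.

\medskip
{\bf 2020 MSC classes:} primary 35P20; secondary 47A15, 47A55, 58J40, 58J50.
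\end{abstract}

\tableofcontents

\section{Statement of the problem}

This paper is about removing the error terms from the spectral decomposition of elliptic systems obtained by Capoferri and Vassiliev in \cite{CV1,CV2}.

We work on a closed manifold $M$ of dimension $d$, with half-densities taking values in a Hermitian vector bundle. We write $\langle\,\cdot\,,\cdot\,\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(M)$, $H^s$ for the Sobolev spaces, $\Psi^s$ for the classical pseudodifferential operators of order $s$, and $B_\prin$ for the principal symbol of $B$. The notation $B\equiv B'$ means that $B-B'$ is smoothing, that is, lies in $\Psi^{-\infty}$. The indicator function of $(0,+\infty)$ is denoted by $\theta$.

Fix an elliptic self-adjoint operator $A\in\Psi^s$, $s>0$. We study its positive spectrum; for the negative one, apply the results to $-A$. Our standing assumption is that $A$ comes with $p\ge2$ bands, in the following sense.

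\begin{definition}\label{def:bands}
A \emph{splitting into $p$ bands} consists of orthogonal projections $P^{(j)}(x,\xi)$, $j=0,\dots,p$, smooth and homogeneous of degree zero on $T^*M\setminus\{0\}$, which sum to the identity, commute with $A_\prin$, and have the following properties at every point $(x,\xi)$.
\begin{enumerate}[(i)]
\item $A_\prin$ is negative definite on $\Ran P^{(0)}$, which may be trivial, and positive definite on $\Ran P^{(j)}\ne\{0\}$ for $j\ge1$.
\item For $j\ne l$, the restrictions of $A_\prin$ to $\Ran P^{(j)}$ and $\Ran P^{(l)}$ have no common eigenvalue.
\end{enumerate}
\end{definition}

Within a band, eigenvalues may be multiple and may cross. In \cite{CV1,CV2} the bundle is trivial, all eigenvalues of $A_\prin$ are simple, and $P^{(1)},\dots,P^{(p)}$ are the eigenprojections of the $p=m^+$ positive ones. We call this \emph{the simple case}.

\begin{definition}\label{def:family}
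Operators $P_0,\dots,P_p\in\Psi^0$ with $(P_j)_\prin=P^{(j)}$ form an \emph{admissible family} if
\[
P_j^*\equiv P_j,\qquad P_jP_l\equiv\delta_{jl}P_j,\qquad \textstyle\sum_jP_j\equiv\Id,\qquad [A,P_j]\equiv0 .
\]
The family is \emph{orthogonal} if the first three relations are equalities, and \emph{exact} if all four are.
\end{definition}

Admissible families exist and are unique modulo $\Psi^{-\infty}$; see \cite[Theorem~2.2]{CV1} for the simple case and Proposition~\ref{prop:proj} in general. Given such a family, put, as in \cite{CV2},
\begin{equation}\label{Aj}
A_j:=A-2\sum_{1\le l\le p,\ l\ne j}P_l^*AP_l,\qquad j=1,\dots,p.
\end{equation}
This operator is elliptic and self-adjoint, and its principal symbol is positive on the $j$-th band only. Let $\lambda_k$ and $\lambda^{(j)}_k$, $k\ge1$, be the positive eigenvalues of $A$ and $A_j$, and let $\mu_k$ be the sequence obtained by merging the $p$ series $\lambda^{(j)}_k$. All such sequences are nondecreasing and include multiplicities. The main spectral result of \cite{CV2} reads as follows.

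\begin{theorem}[{\cite[Theorem~2.3]{CV2}}]\label{thm:CV}
In the simple case, to each $\alpha>0$ there corresponds an integer $r_\alpha$ with $\lambda_k=\mu_{k+r_\alpha}+O(k^{-\alpha})$.
\end{theorem}

\begin{remark}
Two other lines of work are close to ours.
\begin{enumerate}
\item Capoferri \cite[Theorem~3.5]{Cap} proved an analogue of Theorem~\ref{thm:CV} in which the series are spectra of scalar operators. It has the same remainder and an undetermined shift, and it requires globally defined eigenvectors of $A_\prin$.
\item Bolte and Glaser \cite[Section~2]{BG} asked, in the semiclassical setting, whether the commutation relation can be made exact. They examined bands separated by a fixed energy lying in a spectral gap. Cordes \cite{Cor} studied the exact decoupling of the positive and negative energy parts of the Dirac equation. Our bands cannot be separated by energy, since each of them fills $(0,+\infty)$. After Theorem~2.2 of \cite{CV1}, its authors state that they do not expect an exact family to exist for a general $A$.
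\end{enumerate}
\end{remark}

This leaves three questions.

\medskip
\textbf{Question 1\ } What is the shift in Theorem~\ref{thm:CV}?

\medskip
\textbf{Question 2\ } Which remainders occur, and can the remainder be removed?

\medskip
\textbf{Question 3\ } When does $A$ have an exact family, so that its eigenfunctions split into series as well? Is this typical?

\medskip
We answer them in turn.

\section{Main results}

We have four theorems. The first two concern an arbitrary $A$ and address Questions~1 and~2. Let $N^+(\lambda)$ and $N^+_j(\lambda)$ be the numbers of eigenvalues of $A$ and $A_j$ in $(0,\lambda)$.

\begin{theorem}\label{thm:index}
For every admissible family, the operator $\sum_{j=1}^p\theta(A_j)-\theta(A)$ is of trace class, its trace $r$ is an integer, and
\begin{equation}\label{shift}
\lambda_k=\mu_{k+r}+O(k^{-\infty})\quad\text{as}\quad k\to+\infty.
\end{equation}
Moreover, $\sum_jN^+_j(\lambda)=N^+(\lambda)+r$ outside a set whose intersection with $(R,+\infty)$ has Lebesgue measure $O(R^{-\infty})$.
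\end{theorem}

\begin{theorem}\label{thm:zero}
Every $A$ has an admissible family for which
\begin{equation}\label{zero}
\lambda_k=\mu_k\quad\text{for all}\quad k\ge1 .
\end{equation}
More generally, if $\tau_k$ is any nondecreasing positive sequence with $\tau_k=\lambda_k+O(k^{-\infty})$, then there is an admissible family for which $\mu_k=\tau_k$ for all $k\ge1$.
\end{theorem}

Thus Theorem~\ref{thm:CV} holds with no shift and no remainder, for the same operators \eqref{Aj}, once the smoothing parts of the $P_j$ are suitably chosen. Formula \eqref{zero} is equivalent to $N^+(\lambda)=\sum_jN_j^+(\lambda)$ for all $\lambda$; the relation between these functions was left open in \cite[Section~5]{CV2}. The second assertion shows that the remainder in \eqref{shift} is optimal when the family is arbitrary. Indeed, given positive $\varepsilon_k=O(k^{-\infty})$, one may take $\tau_k=\max_{i\le k}(\lambda_i+\varepsilon_i)$.

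\begin{remark}
At most one shift can give a remainder $O(k^{-\alpha})$ with $\alpha>1$. Otherwise $\lambda_{k+n}-\lambda_k$ would be summable for some $n\ge1$, and the $\lambda_k$ would be bounded. Hence $r_\alpha=r$ for $\alpha>1$. The same observation shows that, in the simple case, the mere existence of an integer $r$ satisfying \eqref{shift} can be deduced from Theorem~\ref{thm:CV}. What Theorem~\ref{thm:index} adds is its value and the weaker hypotheses.
\end{remark}

The operators in Theorem~\ref{thm:zero} are built from spectral data and are projections only modulo $\Psi^{-\infty}$, as in \cite{CV2}. Question~3 asks for more, and here arithmetic enters.

\begin{definition}\label{def:res}
We call $A$ \emph{non-resonant} if there is an $N$ such that
\begin{equation}\label{nonres}
|\lambda^{(j)}_a-\lambda^{(l)}_b|\ge(a+b)^{-N}
\end{equation}
for all $j\ne l$ and all but finitely many pairs $(a,b)$. Otherwise we call $A$ \emph{resonant}.
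\end{definition}

We shall see that this does not depend on the admissible family.

\begin{theorem}\label{thm:exact}
The operator $A$ is non-resonant if and only if every self-adjoint $A'\equiv A$ has an exact family. More precisely:
\begin{enumerate}[(a)]
\item If $A$ is non-resonant, it has an exact family consisting of spectral projections of $A$, and this family satisfies \eqref{zero}. Any other exact family differs from it by operators of finite rank.
\item If $A$ is resonant, there are a self-adjoint $A'\equiv A$ and a $j\ge1$ such that no operator in $\Psi^0$ with principal symbol $P^{(j)}$ commutes with $A'$.
\end{enumerate}
\end{theorem}

In case (a) every eigenspace of $A$ lies in the range of a single $P_j$.

To measure how common resonance is, take a symmetric $V\in\Psi^q$ with $s-q\in\{0,1,2,\dots\}$ and put $A(t):=A+tV$. Suppose that, for $t$ in an open interval $\mathcal T$, the operator $A(t)$ has bands $P^{(j)}(t;x,\xi)$ depending smoothly on $t$. For $q<s$ this is automatic. Let $I_j(t)$ be the smallest closed interval containing the numbers
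\[
\frac{v^*\,V_\prin(x,\xi)\,v}{v^*\,|A(t)_\prin(x,\xi)|^{q/s}\,v}\,,\qquad (x,\xi)\in T^*M\setminus\{0\},\quad 0\ne v\in\Ran P^{(j)}(t;x,\xi).
\]
We call $A(t)$ \emph{transversal} if $I_1(t),\dots,I_p(t)$ are pairwise disjoint for each $t\in\mathcal T$. This condition involves principal symbols only.

\begin{theorem}\label{thm:generic}
If $A(t)$ is transversal, then the set of $t\in\mathcal T$ for which $A(t)$ is resonant has Hausdorff dimension zero. In particular, $A(t)$ has an exact family for almost every $t$. If $q=s$, the resonant set is nevertheless residual in $\mathcal T$.
\end{theorem}

Transversal lines of every order $q$ as above pass through every $A$. Indeed, the choice $V_\prin=\sum_jj\,|A_\prin|^{q/s}P^{(j)}$ gives $I_j(t)=\{j\}$ if $q<s$, and $I_j(t)=\{j/(1+jt)\}$ for small $t$ if $q=s$. So the expectation in \cite{CV1} is correct in the sense that operators without an exact family exist, with full symbol arbitrarily close to that of any given $A$. In the sense of measure, however, exact families are the rule.

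Here is an example in which all the operators are differential. On a closed Riemannian manifold with $d\ge2$, the operator of linear elasticity with unit shear modulus acts on 1-forms as
\[
L(t)=\mathrm d^*\mathrm d+t\,\mathrm d\mathrm d^*-2\operatorname{Ric},\qquad t>1,
\]
where $\sqrt t$ is the ratio of the two wave speeds. Its bands are the transverse one, with eigenvalue $|\xi|^2$ of multiplicity $d-1$, and the longitudinal one, with eigenvalue $t|\xi|^2$.

\begin{corollary}\label{cor:lame}
For all $t>1$ outside a set of Hausdorff dimension zero, $L(t)$ has an exact family. For such $t$, its normalised eigenfunctions $u$ with eigenvalue $\lambda\to+\infty$ satisfy
\[
\min\bigl(\|\Pi_{\mathrm{ex}}u\|,\ \|u-\Pi_{\mathrm{ex}}u\|\bigr)=O(\lambda^{-1/2}),
\]
where $\Pi_{\mathrm{ex}}$ is the orthogonal projection onto exact forms.
\end{corollary}

In other words, each high-frequency mode is asymptotically either transverse or longitudinal, whatever the metric.

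\medskip
Section~\ref{sec:spectral} contains the proofs of Theorems~\ref{thm:index} and~\ref{thm:zero}. Section~\ref{sec:exact} deals with Theorem~\ref{thm:exact}, and Section~\ref{sec:families} with Theorem~\ref{thm:generic} and its corollary. An appendix constructs the projections in the generality we need.

\section{Spectral analysis: removing the remainder}\label{sec:spectral}

\subsection{Preparatory results}

We use the following standard facts \cite{See,Shu}. In the first three, $B\in\Psi^s$ is elliptic and self-adjoint.
\begin{enumerate}[(F1)]
\item For real $z$, the operators $(1+B^2)^{z/2}$ and $\theta(B)|B|^z$ (taken to be zero on $\Ker\theta(B)$) lie in $\Psi^{sz}$. Their principal symbols are $|B_\prin|^z$ and $\theta(B_\prin)|B_\prin|^z$.
\item If $B_\prin$ has a positive eigenvalue, the $k$-th positive eigenvalue of $B$ is $(c+o(1))k^{s/d}$ with $c>0$. See \cite[Theorem~B.1]{CV2}, whose proof uses neither simple eigenvalues nor a trivial bundle.
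\item Let $e_a$ be an orthonormal eigenbasis of $B$ with eigenvalues $\beta_a$. A bounded operator $S$ is smoothing if and only if $\|Se_a\|+\|S^*e_a\|=O(|\beta_a|^{-\infty})$, or equivalently $\langle e_a,Se_b\rangle=O((|\beta_a|+|\beta_b|)^{-\infty})$.
\item A symmetric $B\in\Psi^s$ with positive definite principal symbol satisfies $\langle u,Bu\rangle\ge c\|u\|^2_{H^{s/2}}-C\|u\|^2$ with $c>0$. A symmetric operator in $\Psi^0$ with nonnegative principal symbol is nonnegative up to a compact operator.
\item Composition, adjunction, asymptotic summation and inversion of invertible elliptic operators can be performed with smooth dependence on parameters.
\end{enumerate}

The next statement is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:proj}\
\begin{enumerate}[(a)]
\item There is an orthogonal admissible family $\Pi_0,\dots,\Pi_p$. For the operators $A(t)$ it can be chosen smooth in $t$ near any given $t_0\in\mathcal T$.
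\item If $P\in\Psi^0$, $P_\prin=P^{(j)}$, $P^2\equiv P$ and $[A,P]\equiv0$, then $P\equiv\Pi_j$.
\item For a single operator $A$ one can arrange that $\Pi_0=\Id-\theta(A)$.
\end{enumerate}
\end{proposition}

In place of the partition of the semi-axis used in \cite{CV2}, we compare eigenvalues by monotonicity. The first step below is the classical monotonicity of Krein's spectral shift function \cite{BY}, proved here in the form we need.

\begin{lemma}\label{lem:compare}
Let $B\equiv B'$ be elliptic self-adjoint operators in $\Psi^s$ whose principal symbol has a positive eigenvalue, and let $\beta_k$, $\beta'_k$ be their positive eigenvalues. Then $\theta(B')-\theta(B)$ is of trace class, its trace $\rho$ is an integer, and $\beta'_{k+\rho}=\beta_k+O(k^{-\infty})$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $B_0,B_1$ be self-adjoint with discrete spectra, let $K=B_1-B_0$ be of trace class, and let $\lambda\in\mathbb R$ lie in neither spectrum. We claim that
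\[
n(\lambda;B_1,B_0):=\Tr\bigl(\theta(B_1-\lambda)-\theta(B_0-\lambda)\bigr)
\]
is a well-defined integer, which is nonnegative if $K\ge0$. We may take $\lambda=0$. Put
\[
\Delta(y):=(B_0-iy)^{-1}-(B_1-iy)^{-1}=(B_0-iy)^{-1}K(B_1-iy)^{-1}.
\]
By the spectral theorem, $\theta(B_0)-\theta(B_1)=\frac1{2\pi}\int_0^\infty(\Delta(y)+\Delta(y)^*)\,dy$. The integrand has trace norm $O((1+y^2)^{-1})$, so the integral is of trace class. For orthogonal projections $P,Q$ with trace class difference, \cite[Theorem~4.1]{ASS} gives
\[
\Tr(P-Q)=\dim(\Ran P\cap\Ker Q)-\dim(\Ker P\cap\Ran Q).
\]
Hence $n$ is an integer. Suppose that $K\ge0$ and $0\ne u\in\Ker\theta(B_1)\cap\Ran\theta(B_0)$. Then
\[
y^2\operatorname{Re}\langle u,\Delta(y)u\rangle=\Bigl\langle u,\frac{y^2|B_0|}{B_0^2+y^2}\,u\Bigr\rangle+\Bigl\langle u,\frac{y^2|B_1|}{B_1^2+y^2}\,u\Bigr\rangle
\]
is positive and increasing in $y>0$. But the second expression for $\Delta(y)$ shows that it tends to $-\langle u,Ku\rangle\le0$ as $y\to+\infty$. So no such $u$ exists, and $n\ge0$.

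\emph{Step 2.} Since $\theta(B)-\theta(B-\lambda)$ has finite rank, and likewise for $B'$, Step~1 shows that $\rho$ is a well-defined integer. Take any $N$ so large that $(1+B^2)^{-N}$ is of trace class. The operator $(1+B^2)^{N/2}(B'-B)(1+B^2)^{N/2}$ is bounded, so
\[
-f(B)\le B'-B\le f(B),\qquad f(x):=C(1+x^2)^{-N},
\]
for some $C$. By Step~1 and additivity of the trace,
\[
n(\lambda;B-f(B),B)\le n(\lambda;B',B)\le n(\lambda;B+f(B),B)
\]
for $\lambda$ outside a discrete set. For $\lambda>C$ the middle term is $\rho+\#\{k:\beta_k<\lambda\}-\#\{k:\beta'_k<\lambda\}$, and the outer terms are $\#\{k:\beta_k<\lambda\}-\#\{k:\beta_k\mp f(\beta_k)<\lambda\}$. Therefore
\[
\#\{k:\beta_k+f(\beta_k)<\lambda\}\le\#\{k:\beta'_k<\lambda\}-\rho\le\#\{k:\beta_k-f(\beta_k)<\lambda\}.
\]
The functions $x\pm f(x)$ increase for large $x$. So, for large $k$, each of the numbers $\beta_k\pm f(\beta_k)$ is the $k$-th smallest member of its sequence. Letting $\lambda$ decrease to $\beta_k+f(\beta_k)$ in the first inequality and increase to $\beta_k-f(\beta_k)$ in the second, we get $|\beta'_{k+\rho}-\beta_k|\le f(\beta_k)$. As $N$ is arbitrarily large, (F2) completes the proof.
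\end{proof}

\subsection{Proof of Theorem~\ref{thm:index}}

Until the end of Section~\ref{sec:exact} we fix an orthogonal admissible family with $\Pi_0=\Id-\theta(A)$, and put
\begin{equation}\label{D}
\mathcal H_j:=\Ran\Pi_j,\qquad D:=\sum_{j=0}^p\Pi_jA\Pi_j,\qquad D_j:=D-2\sum_{1\le l\le p,\ l\ne j}\Pi_lD .
\end{equation}
The operator $D\equiv A$ commutes with each $\Pi_j$. It satisfies $D\ge\lambda_1$ on $\mathcal H_j$ for $j\ge1$, and $D\le0$ on $\mathcal H_0$. Hence $\theta(D)=\theta(A)$, and $\theta(D_j)=\Pi_j$ for $j\ge1$.

Let $\nu^{(j)}_a$ be the eigenvalues of $D$ in $\mathcal H_j$, $j\ge1$, and let $\nu_k$ be the merged sequence. The $\nu^{(j)}_a$ are the positive eigenvalues of $D_j$, so
\begin{equation}\label{weyl}
\nu^{(j)}_a=(c_j+o(1))\,a^{s/d},\qquad c_j>0.
\end{equation}

By Proposition~\ref{prop:proj}(b), $A_j\equiv D_j$ for every admissible family. Apply Lemma~\ref{lem:compare} to the pairs $(D,A)$, $(D_j,A_j)$ and $(\bigoplus_jD_j,\bigoplus_jA_j)$. With $r_j:=\Tr(\theta(A_j)-\Pi_j)$ and $r:=\sum_jr_j$, this gives
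\begin{equation}\label{three}
\lambda_k=\nu_k+O(k^{-\infty}),\qquad
\lambda^{(j)}_{a+r_j}=\nu^{(j)}_a+O(a^{-\infty}),\qquad
\mu_{k+r}=\nu_k+O(k^{-\infty}).
\end{equation}
Since $\sum_{j\ge1}\Pi_j=\theta(A)$, the integer $r$ is the trace in the statement, and \eqref{shift} follows.

Finally, suppose that $\lambda$ is large and lies in none of the closed intervals with endpoints $\lambda_k$ and $\mu_{k+r}$. Then $\lambda_k<\lambda$ if and only if $\mu_{k+r}<\lambda$, whence $\sum_jN_j^+(\lambda)=N^+(\lambda)+r$. By \eqref{shift} and (F2), the intervals meeting $(R,+\infty)$ have total length $O(R^{-\infty})$. \qed

\subsection{Proof of Theorem~\ref{thm:zero}}

We could prescribe the eigenvalues of each $A_j$ at once if we were free to add any smoothing operator to it. The difficulty is that the $A_j$ must have the form \eqref{Aj}, and for positive $A$ the terms $P_l^*AP_l$ are necessarily nonnegative. We gain the required positivity by tilting each eigenfunction of $D$ slightly towards one of higher energy in the next series.

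All operators in this subsection act in $\mathcal H^+:=\Ran\theta(A)=\bigoplus_{j\ge1}\mathcal H_j$. When regarded as pseudodifferential operators, they are extended by zero to $\mathcal H_0$. The indices $j,l$ run over $1,\dots,p$, and $j^+$, $j^-$ denote the cyclic successor and predecessor of $j$.

\medskip
\emph{Step 1: the model operator.} Choose an orthonormal basis $e_k$ of $\mathcal H^+$ such that $De_k=\nu_ke_k$ and each $e_k$ lies in some $\mathcal H_j$. Define $T$ by $Te_k:=\tau_ke_k$. By \eqref{three} and (F3), the operator $S:=A-T$ is smoothing. The sequence
\[
f_k:=2^{-k}+\sup_{a\ge k}\sum_b|\langle e_a,Se_b\rangle|
\]
is positive, decreasing and $O(k^{-\infty})$. So $Fe_k:=f_ke_k$ defines a smoothing operator. Expanding $\langle u,Su\rangle$ in the basis and using $2|u_au_b|\le|u_a|^2+|u_b|^2$, we find $-F\le S\le F$. Both $T$ and $F$ commute with the $\Pi_j$.

\medskip
\emph{Step 2: the tilt.} Put $\kappa:=6(p-1)$ and let $n$ be a large integer. If $e_k$ is the $a$-th basis vector in $\mathcal H_j$, let $e_{\varphi(k)}$ be the $(na)$-th basis vector in $\mathcal H_{j^+}$. The map $\varphi$ is injective. By \eqref{weyl}, $\tau_k/a^{s/d}$ lies between two positive constants. We can therefore fix $n$ so that, for all $k$,
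\begin{equation}\label{phi}
2\tau_k\le\tau_{\varphi(k)}\le C\tau_k,\qquad
\delta_k:=\Bigl(\frac{\kappa f_k}{\tau_{\varphi(k)}-\tau_k}\Bigr)^{1/2}\le\frac14 .
\end{equation}
In particular, $\varphi(k)>k$. Define
\[
Xe_k:=\delta_ke_{\varphi(k)},\qquad G:=\Id+X,\qquad Y:=TX-XT=TG-GT .
\]
Then $Ye_k=\delta_k(\tau_{\varphi(k)}-\tau_k)e_{\varphi(k)}$ and $\Pi_lY=Y\Pi_{l^-}$. The operators $X$ and $Y$ are smoothing by (F3). Since $\|X\|\le\frac14$, the operator $G$ is invertible, and $G^{-1}=\Id-X+XG^{-1}X\equiv\Id$.

Because $\varphi$ is injective, the following operators are diagonal in the basis $e_k$, and \eqref{phi} gives
\begin{equation}\label{diag}
X^*Y=\kappa F,\qquad Y^*T^{-1}Y\le\kappa F,\qquad X^*TX\le2\kappa F,\qquad X^*FX\le\tfrac1{16}F .
\end{equation}
The last inequality implies
\begin{equation}\label{GSG}
\pm G^*SG\le G^*FG\le2F+2X^*FX\le3F .
\end{equation}

\emph{Step 3: the family.} Put
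\begin{align*}
\Gamma_l&:=3F+2(T+\kappa F)\Pi_l+\tfrac\kappa2F\Pi_{l^-}+\Pi_lY+Y^*\Pi_l,\\
Q_l&:=\tfrac12(G^{-1})^*\Gamma_lG^{-1}+\tfrac1{2(p-1)}S .
\end{align*}
For smooth $u$, the second relation in \eqref{diag} yields
\[
2|\langle u,\Pi_lYu\rangle|\le2\|T^{1/2}\Pi_lu\|\,\|T^{-1/2}Y\Pi_{l^-}u\|
\le2\langle u,T\Pi_lu\rangle+\tfrac\kappa2\langle u,F\Pi_{l^-}u\rangle .
\]
So $\Gamma_l\ge3F$, and \eqref{GSG} shows that $Q_l\ge0$. Also $Q_l\equiv T\Pi_l\equiv A\Pi_l$.

By (F1) and Proposition~\ref{prop:proj}(b), $A^{\pm1/2}\Pi_lA^{\mp1/2}\equiv\Pi_l$. Hence $R_l:=A^{-1/2}Q_lA^{-1/2}$ is a bounded nonnegative operator with $R_l\equiv\Pi_l$. We claim that $R_l^{1/2}\equiv\Pi_l$ too. We have $\Pi_le_k=\epsilon e_k$ with $\epsilon\in\{0,1\}$, and $(\sqrt x-\epsilon)^2\le|x-\epsilon|$ for $x\ge0$. Thus
\[
\|(R_l^{1/2}-\Pi_l)e_k\|^2\le\langle e_k,|R_l-\epsilon|\,e_k\rangle\le\|(R_l-\Pi_l)e_k\|=O(k^{-\infty}),
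\]
and (F3) proves the claim. Now define
\[
P_0:=\Pi_0,\qquad P_l:=A^{-1/2}R_l^{1/2}A^{1/2}.
\]
Then $P_l\equiv\Pi_l$, so the family is admissible, and $P_l^*AP_l=Q_l$. On $\mathcal H_0$ the resulting operator $A_j$ coincides with $A$ and has no positive eigenvalues. On $\mathcal H^+$ the terms containing $S$ cancel, leaving
\begin{equation}\label{GAG}
G^*A_jG=G^*TG-\sum_{l\ne j}\Gamma_l .
\end{equation}

\emph{Step 4: the prescribed eigenvalues occur.} For $l\ne j$ we have $\Gamma_l\Pi_j=3F\Pi_j$, except that for $l=j^+$ there is the additional term $(\frac\kappa2F+Y)\Pi_j$. As $3(p-1)=\frac\kappa2$, the first relation in \eqref{diag} gives
\[
\sum_{l\ne j}\Gamma_l\Pi_j=(\kappa F+Y)\Pi_j=G^*Y\Pi_j .
\]
By \eqref{GAG}, $A_jG\Pi_j=(TG-Y)\Pi_j=GT\Pi_j$. That is,
\begin{equation}\label{eig}
A_jGe_k=\tau_kGe_k\quad\text{whenever}\quad e_k\in\mathcal H_j .
\end{equation}
These eigenfunctions form an orthogonal basis of the closed subspace $G\mathcal H_j$.

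\medskip
\emph{Step 5: there are no others.} Let $u\in\mathcal H^+$ be smooth, with $\Pi_ju=0$. Dropping nonnegative terms, we get
\[
\sum_{l\ne j}\langle u,\Gamma_lu\rangle\ge\langle u,(2T+2\kappa F+Y+Y^*)u\rangle .
\]
On the other hand, $G^*TG=T+(XT+Y)+(XT+Y)^*+X^*TX$. By \eqref{GAG}, the third relation in \eqref{diag} and the bound $\|T^{-1/2}XT^{1/2}\|\le\frac14$,
\begin{equation}\label{neg}
\langle Gu,A_jGu\rangle\le-\langle u,Tu\rangle+2|\langle u,XTu\rangle|\le-\tfrac12\langle u,Tu\rangle\le0 .
\end{equation}
Suppose that $A_j$ had an eigenfunction $w\in\mathcal H^+$ with positive eigenvalue, orthogonal to $G\mathcal H_j$. Then $u:=(\Id-\Pi_j)G^{-1}w$ is smooth, and $Gu=w-G\Pi_jG^{-1}w$ is a nonzero element of $\Ran\theta(A_j)$. This contradicts \eqref{neg}.

Hence \eqref{eig} lists all positive eigenvalues of $A_j$, with multiplicity. Merging over $j$ gives $\mu_k=\tau_k$ for all $k$. \qed

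\section{Exactly invariant subspaces}\label{sec:exact}

We begin with an observation on Definition~\ref{def:res}. Only pairs with $|\lambda^{(j)}_a-\lambda^{(l)}_b|\le1$ matter in \eqref{nonres}, and for these $a$ and $b$ are comparable, by (F2). So non-resonance is unaffected if, in each series, we insert or delete finitely many terms and change the $a$-th term by $O(a^{-\infty})$. By \eqref{three} it may be tested on the $\nu^{(j)}_a$, and so does not depend on the admissible family. By Lemma~\ref{lem:compare} it is shared by all self-adjoint $A'\equiv A$. The equivalence in Theorem~\ref{thm:exact} therefore follows from parts (a) and (b).

Both parts rest on the distinction between modes and quasimodes, which goes back to Arnold \cite{Arn}.

\begin{proof}[Proof of Theorem~\ref{thm:exact}(a)]
Let $\sigma_j$ be the spectrum of $D$ in $\mathcal H_j$, $j=0,\dots,p$. Take $N$ for which the $\nu^{(j)}_a$ satisfy \eqref{nonres}, and fix $N'>Nd/s$. For real $\lambda$ of large modulus, at most one $j$ satisfies
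\begin{equation}\label{close}
\dist(\lambda,\sigma_j)<|\lambda|^{-N'}.
\end{equation}
For $\lambda>0$ this follows from non-resonance and \eqref{weyl}. For $\lambda<0$ only $j=0$ can qualify.

Let $Au=\lambda u$, $\|u\|=1$. Since $D-A$ is smoothing, we have, uniformly in $u$,
\[
\dist(\lambda,\sigma_l)\,\|\Pi_lu\|\le\|(D-\lambda)\Pi_lu\|=\|\Pi_l(D-A)u\|=O(|\lambda|^{-\infty}).
\]
So $\|\Pi_lu\|=O(|\lambda|^{-\infty})$ for each $l$ violating \eqref{close}. As $\sum_l\Pi_lu=u$, exactly one index $j=j(\lambda)$ satisfies \eqref{close} when $|\lambda|$ is large, and
\begin{equation}\label{polar}
\|\Pi_lu-\delta_{l,j(\lambda)}u\|=O(|\lambda|^{-\infty}),\qquad l=0,\dots,p.
\end{equation}
For the finitely many remaining eigenvalues, put $j(\lambda):=1$ if $\lambda>0$ and $j(\lambda):=0$ otherwise.

Let $P_l$ be the spectral projection of $A$ for the set $\{\lambda:j(\lambda)=l\}$. By \eqref{polar} and (F3), the self-adjoint operator $P_l-\Pi_l$ is smoothing. Thus the $P_l$ are pseudodifferential and form an exact family, with $P_0=\Id-\theta(A)$. The corresponding $A_j$ equals $A$ on $\Ran P_j$ and is nonpositive on the orthogonal complement. This gives \eqref{zero}.

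If $P'_l$ is another exact family, then $P'_l$ commutes with $A$ and hence with $P_l$. A compact difference of commuting orthogonal projections has finite rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(b)]
By resonance and \eqref{weyl}, there are indices $j\ne l$ and strictly increasing sequences $a_n$, $b_n$ such that
\[
|\nu^{(j)}_{a_n}-\nu^{(l)}_{b_n}|<\varepsilon_n:=(a_n+b_n)^{-n}.
\]
Let $u_n\in\mathcal H_j$ and $v_n\in\mathcal H_l$ be the corresponding members of an orthonormal eigenbasis of $D$, and put $w_n^\pm:=(u_n\pm v_n)/\sqrt2$. Define $A'$ by
\[
A'w_n^\pm:=(\nu^{(j)}_{a_n}\pm\varepsilon_n)\,w_n^\pm,
\]
and let $A'=D$ on the orthogonal complement of these vectors. On the plane spanned by $u_n$ and $v_n$, the operator $A'-D$ has norm at most $2\varepsilon_n$. So $A'\equiv D\equiv A$ by (F3).

Let $P\in\Psi^0$ have principal symbol $P^{(j)}$. Then $P-\Pi_j$ is compact, and
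\[
\langle w_n^-,Pw_n^+\rangle=\langle w_n^-,\Pi_jw_n^+\rangle+o(1)=\tfrac12+o(1).
\]
Consequently $\langle w_n^-,[P,A']w_n^+\rangle=(1+o(1))\,\varepsilon_n\ne0$ for large $n$.
\end{proof}

\section{Resonances in one-parameter families}\label{sec:families}

We shall show that eigenvalues from different series move at different speeds, so that they cannot stay close for long. Hassell \cite{Has} used eigenvalue speeds to control eigenfunctions for almost every value of a parameter. For later uses of this idea in the study of quasimodes, see Colin de Verdi\`ere \cite{CdV} and Gomes \cite{Gom}.

\subsection{The speed of a series}

Fix $t_0\in\mathcal T$. On a compact interval $J$ centred at $t_0$, take a smooth orthogonal admissible family $\Pi_j(t)$ for $A(t)$, and define $\mathcal H_j(t)$, $D(t)$ and $D_j(t)$ by \eqref{D}. We no longer require $\Pi_0(t)=\Id-\theta(A(t))$. A dot denotes $d/dt$. Since $D(t)-A(t)$ is a smooth family of smoothing operators, $\dot D(t)$ is a smooth family in $\Psi^q$ with principal symbol $V_\prin$.

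Put $\Lambda:=(1+D(t_0)^2)^{1/2}$. For $j\ge1$, apply (F4) at $t_0$ to $\Pi_jD+(\Id-\Pi_j)\Lambda(\Id-\Pi_j)$ and use continuity in $t$. After shrinking $J$, we obtain a constant $c_0$ such that, for all $t\in J$, the operator $D(t)+c_0$ is invertible and is at least $1$ on each $\mathcal H_j(t)$, $j\ge1$. In the same way, $D(t)$ is bounded above on $\mathcal H_0(t)$.

Let $\nu^{(j)}_a(t)$, $a\ge1$, be all the eigenvalues of $D(t)$ in $\mathcal H_j(t)$. Up to finitely many terms they are the positive eigenvalues of $D_j(t)$. So they satisfy \eqref{weyl} for each $t$, and by Lemma~\ref{lem:compare} the non-resonance of $A(t)$ may be tested on them.

\begin{lemma}\label{lem:HF}
Each $\nu=\nu^{(j)}_a$ is Lipschitz on $J$. At a point of differentiability, $\dot\nu(t)=\langle u,\dot D(t)u\rangle$ for some unit vector $u\in\mathcal H_j(t)$ with $D(t)u=\nu(t)u$. Moreover, uniformly in $a$ and $t\in J$,
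\begin{equation}\label{unif}
C^{-1}a^{s/d}\le\nu^{(j)}_a(t)+c_0\le Ca^{s/d}.
\end{equation}
\end{lemma}

\begin{proof}
The operators $K(t):=\Pi_j(t)(D(t)+c_0)^{-1}$ are compact, nonnegative and continuously differentiable in norm. Their $a$-th largest eigenvalue $\omega=(\nu+c_0)^{-1}$ is Lipschitz by the min--max principle, and hence so is $\nu$.

Let $t$ be a point of differentiability and let $t_n\to t$, $t_n\ne t$. Choose unit vectors $u_n$ with $K(t_n)u_n=\omega(t_n)u_n$. Since $K(t)$ is compact and $\omega(t)>0$, a subsequence converges to a unit vector $u$ with $K(t)u=\omega(t)u$. Dividing
\[
(\omega(t_n)-\omega(t))\langle u,u_n\rangle=\langle u,(K(t_n)-K(t))u_n\rangle
\]
by $t_n-t$ and passing to the limit, we get
\[
\dot\omega=\langle u,\dot Ku\rangle=\omega\langle u,\dot\Pi_ju\rangle-\omega^2\langle u,\dot Du\rangle .
\]
The first term vanishes because $\Pi_j\dot\Pi_j\Pi_j=0$. This proves the formula for $\dot\nu$.

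As $q\le s$, it follows that $|\dot\nu|\le C\|u\|_{H^s}\le C'(\nu+c_0)$. Integrating and using \eqref{weyl} at $t_0$ gives \eqref{unif}.
\end{proof}

\begin{lemma}\label{lem:speed}
Given $\varepsilon>0$, one can shrink $J$ and find $a_0$ such that, for all $j\ge1$ and $a\ge a_0$, the function $\nu=\nu^{(j)}_a$ satisfies $\nu\ge1$ on $J$ and
\[
\dist\bigl(\nu^{-q/s}\dot\nu,\ I_j(t_0)\bigr)\le\varepsilon\quad\text{almost everywhere on }J.
\]
\end{lemma}

\begin{proof}
Let $t_n\to t_0$ and $z_n\to+\infty$, and let $u_n\in\mathcal H_j(t_n)$ be unit vectors with $D(t_n)u_n=z_nu_n$. By Lemma~\ref{lem:HF}, it suffices to show that for all such sequences the distance from $z_n^{-q/s}\langle u_n,\dot D(t_n)u_n\rangle$ to $I_j(t_0)$ tends to zero.

Let $m_n$ be the spectral measure of $\Lambda/z_n$ associated with $u_n$, a probability measure on $(0,+\infty)$. We have
\[
\|(D(t_0)-z_n)u_n\|\le C|t_n-t_0|\,\|u_n\|_{H^s}=o(z_n),
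\]
so $m_n$ converges weakly to the point mass at $1$. For every $k\in\mathbb Z$ the operator $\Lambda^{2k}(1+D(t)^2)^{-k}$ is bounded uniformly in $t\in J$, so
\begin{equation}\label{moments}
\int x^{4k}\,dm_n(x)=\|(\Lambda/z_n)^{2k}u_n\|^2\le C_k .
\end{equation}
By uniform integrability, $\int|x^{q/(2s)}-1|^2\,dm_n\to0$. In other words, $w_n:=(\Lambda/z_n)^{q/(2s)}u_n$ satisfies $\|w_n-u_n\|\to0$.

The operators $W(t):=\Lambda^{-q/(2s)}\dot D(t)\Lambda^{-q/(2s)}\in\Psi^0$ are norm continuous in $t$. Writing $\Pi:=\Pi_j(t_0)$, we also have $\|\Pi u_n-u_n\|\to0$. Hence
\[
z_n^{-q/s}\langle u_n,\dot D(t_n)u_n\rangle=\langle w_n,W(t_n)w_n\rangle=\langle u_n,\Pi W(t_0)\Pi u_n\rangle+o(1).
\]
Let $I_j(t_0)=[\alpha_-,\alpha_+]$. By the definition of this interval, $\Pi(W(t_0)-\alpha_-)\Pi$ and $\Pi(\alpha_+-W(t_0))\Pi$ have nonnegative principal symbols. By (F4) they are nonnegative up to compact operators. The compact terms contribute $o(1)$, because \eqref{moments} with $k=-1$ shows that $u_n\to0$ weakly.
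\end{proof}

\subsection{Proof of Theorem~\ref{thm:generic}}

Countably many intervals $J$ have interiors covering $\mathcal T$, so it is enough to work in one of them. Choose $\varepsilon>0$ so that the intervals $I_j(t_0)$ are at least $3\varepsilon$ apart, and take $J$ and $a_0$ from Lemma~\ref{lem:speed}. For $j\ne l$ and $a,b\ge a_0$ put
\[
g^{jl}_{ab}(t):=\Phi\bigl(\nu^{(j)}_a(t)\bigr)-\Phi\bigl(\nu^{(l)}_b(t)\bigr),\qquad\Phi(x):=\int_1^xy^{-q/s}\,dy .
\]
This function is Lipschitz. By Lemma~\ref{lem:speed}, its derivative is either at least $\varepsilon$ almost everywhere on $J$ or at most $-\varepsilon$ almost everywhere on $J$.

On the set
\[
E^{jl}_{ab}(N):=\bigl\{t\in J:\ |\nu^{(j)}_a(t)-\nu^{(l)}_b(t)|<(a+b)^{-N}\bigr\}
\]
we have $|g^{jl}_{ab}|\le C(a+b)^{|q|/d-N}$, by \eqref{unif} and the mean value theorem. Therefore
\[
\operatorname{diam}E^{jl}_{ab}(N)\le2C\varepsilon^{-1}(a+b)^{|q|/d-N}.
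\]
Given $\gamma>0$, take $N$ with $\gamma(N-|q|/d)>2$. Then $\sum_{j\ne l}\sum_{a,b\ge a_0}(\operatorname{diam}E^{jl}_{ab}(N))^\gamma$ converges. Each resonant $t\in J$ lies in infinitely many of these sets, so every tail of the collection covers the resonant set. The latter thus has $\gamma$-dimensional Hausdorff measure zero for every $\gamma>0$. This proves the first assertion, and Theorem~\ref{thm:exact}(a) gives the second.

Now let $q=s$, so that $\Phi=\log$, and let $t_1$ be an interior point of $J$. By \eqref{weyl}, $\log\nu^{(1)}_{a+1}(t_1)-\log\nu^{(1)}_a(t_1)\to0$. We can therefore choose $a=a(b)\to\infty$ with $g^{12}_{ab}(t_1)\to0$ as $b\to\infty$. For large $b$, the function $g^{12}_{ab}$ then vanishes within distance $|g^{12}_{ab}(t_1)|/\varepsilon$ of $t_1$. Consequently the relatively open set $\bigcup_{a,b\ge N}E^{12}_{ab}(N)$ is dense in $J$ for every integer $N\ge a_0$. Every point in the intersection of these sets is resonant. \qed

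\begin{proof}[Proof of Corollary~\ref{cor:lame}]
We have $L(t)=L(2)+(t-2)V$ with $V=\mathrm d\mathrm d^*$ and $q=s=2$. The symbol $V_\prin$ is $|\xi|^2$ times the longitudinal projection $P^{(2)}$. So the two intervals are $\{0\}$ and $\{1/t\}$, and Theorems~\ref{thm:generic} and~\ref{thm:exact}(a) apply. For the exact family obtained in this way, each eigenfunction satisfies $P_2u=0$ or $P_2u=u$. It remains to note that $\Pi_{\mathrm{ex}}-P_2\in\Psi^{-1}$ and $\|u\|_{H^{-1}}=O(\lambda^{-1/2})$.
\end{proof}

\begin{appendices}

\section{Pseudodifferential projections for bands}\label{app}

Here we prove Proposition~\ref{prop:proj}. The methods are known: the use of Riesz integrals follows \cite[Section~2]{CV1}, and the iteration is the block diagonalisation of Taylor \cite{Tay}; see also \cite{BG}. We give the argument because we need it for bands and with a parameter.

\medskip
(a) Take a self-adjoint $Z\in\Psi^0$ with principal symbol $\sum_jjP^{(j)}$. For $z\notin\{0,\dots,p\}$ the operator $Z-z$ is elliptic, so the spectrum of $Z$ is discrete away from these points. Cut the real line into $p+1$ intervals at points of the resolvent set, one in each of $(0,1),\dots,(p-1,p)$. The corresponding spectral projections $Z_0,\dots,Z_p$ are contour integrals of the resolvent. Hence $Z_j\in\Psi^0$ and $(Z_j)_\prin=P^{(j)}$.

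For skew-adjoint $X\in\Psi^{-1}$ put
\[
U(X):=(\Id+X/2)(\Id-X/2)^{-1},\qquad\Omega(X):=\sum_{j\ne l}Z_j\,U(X)^*A\,U(X)\,Z_l .
\]
Then $U(X)\in\Psi^0$ is unitary and $\Omega(0)\in\Psi^{s-1}$.

Suppose that $\Omega(X)\in\Psi^{s-n}$, $n\ge1$. Its principal symbol $b$ is Hermitian and off-diagonal with respect to the $P^{(j)}$. By Definition~\ref{def:bands}(ii), the map $y\mapsto[A_\prin,y]$ is invertible on off-diagonal matrices. So $[A_\prin,y]=-b$ has a unique off-diagonal solution $y$, which is smooth, skew-Hermitian and homogeneous of degree $-n$. Choose a skew-adjoint $Y_n\in\Psi^{-n}$ with principal symbol $y$. Since $U(X+Y_n)-U(X)-Y_n\in\Psi^{-n-1}$, we get $\Omega(X+Y_n)\in\Psi^{s-n-1}$.

Starting from $X=0$, we obtain $Y_1,Y_2,\dots$ in this way. For a skew-adjoint asymptotic sum $X\sim\sum_nY_n$ we have $\Omega(X)\equiv0$, so $\Pi_j:=U(X)Z_jU(X)^*$ is an orthogonal admissible family. In the presence of a parameter, the cutting points chosen at $t_0$ remain in the resolvent set for nearby $t$, and every step is smooth in $t$ by (F5).

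\medskip
(b) Suppose that $P-\Pi_j\in\Psi^{-n}$, $n\ge1$, with principal symbol $b$. The commutation relations give $[A_\prin,b]=0$, so $b$ commutes with $P^{(j)}$ by Definition~\ref{def:bands}(ii). Idempotency gives $P^{(j)}b+bP^{(j)}=b$. Hence $(2P^{(j)}-1)b=0$, and $b=0$. Induction on $n$ proves the claim.

\medskip
(c) By (F1) and part (b), $\Id-\theta(A)\equiv\Pi_0$. So $Z':=\theta(A)\bigl(\sum_jj\Pi_j\bigr)\theta(A)\equiv\sum_jj\Pi_j$. Form the spectral projections $Z'_j$ of $Z'$ as in part (a). The resolvent identity shows that $Z'_j\equiv\Pi_j$, and for $j\ge2$ the range of $Z'_j$ lies in that of $\theta(A)$. The required family is
\[
\Id-\theta(A),\qquad\theta(A)-\sum_{j\ge2}Z'_j,\qquad Z'_2,\ \dots,\ Z'_p .
\]
This completes the proof. \qed

\end{appendices}

\begin{thebibliography}{99}

\bibitem{Arn} V.~I.~Arnold, Modes and quasimodes, \emph{Funct. Anal. Appl.} \textbf{6} (1972), 94--101.

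\bibitem{ASS} J.~Avron, R.~Seiler and B.~Simon, The index of a pair of projections, \emph{J. Funct. Anal.} \textbf{120} (1994), 220--237.

\bibitem{BY} M.~Sh.~Birman and D.~R.~Yafaev, The spectral shift function. The work of M.~G.~Krein and its further development, \emph{St. Petersburg Math. J.} \textbf{4} (1993), 833--870.

\bibitem{BG} J.~Bolte and R.~Glaser, A semiclassical Egorov theorem and quantum ergodicity for matrix valued operators, \emph{Comm. Math. Phys.} \textbf{247} (2004), 391--419; arXiv:math-ph/0204018.

\bibitem{Cap} M.~Capoferri, Diagonalization of elliptic systems via pseudodifferential projections, \emph{J. Differential Equations} \textbf{313} (2022), 157--187; arXiv:2106.07948.

\bibitem{CV1} M.~Capoferri and D.~Vassiliev, Invariant subspaces of elliptic systems I: pseudodifferential projections, \emph{J. Funct. Anal.} \textbf{282} (2022), 109402; arXiv:2103.14325.

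\bibitem{CV2} M.~Capoferri and D.~Vassiliev, Invariant subspaces of elliptic systems II: spectral theory, \emph{J. Spectr. Theory} \textbf{12} (2022), 301--338; arXiv:2103.14334.

\bibitem{CdV} Y.~Colin de Verdi\`ere, Modes and quasi-modes on surfaces: variation on an idea of Andrew Hassell, arXiv:0902.2095.

\bibitem{Cor} H.~O.~Cordes, A precise pseudodifferential Foldy--Wouthuysen transform for the Dirac equation, \emph{J. Evol. Equ.} \textbf{4} (2004), 125--138.

\bibitem{Gom} S.~Gomes, Percival's conjecture for the Bunimovich mushroom billiard, arXiv:1504.07332.

\bibitem{Has} A.~Hassell, Ergodic billiards that are not quantum unique ergodic, \emph{Ann. of Math.} \textbf{171} (2010), 605--618.

\bibitem{See} R.~T.~Seeley, Complex powers of an elliptic operator, \emph{Proc. Sympos. Pure Math.} \textbf{10} (1967), 288--307.

\bibitem{Shu} M.~A.~Shubin, \emph{Pseudodifferential operators and spectral theory}, 2nd ed., Springer, 2001.

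\bibitem{Tay} M.~E.~Taylor, Reflection of singularities of solutions to systems of differential equations, \emph{Comm. Pure Appl. Math.} \textbf{28} (1975), 457--478.

\end{thebibliography}

\end{document}
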